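\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cangle}{\widetilde{\angle}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title[Compact spaces with hinge comparison]{Compact spaces with hinge comparison need not have curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a translation-invariant geodesic metric on the infinite-dimensional torus in which any two geodesics from a common point are either nested or meet at angle $\pi$.
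Every hinge in this compact space satisfies Toponogov's angle comparison, but no nonempty open subset has a lower curvature bound.
\end{abstract}

\maketitle

Alexandrov spaces carry the notion of a lower sectional curvature bound over to metric spaces, and they can be defined in several equivalent ways \cite{akp, bbi, bgp}.
One standard definition of nonnegative curvature has two parts.
The first is \emph{hinge comparison}: the angle between any two geodesics from a common point exists, and is at least the corresponding angle of the Euclidean comparison triangle.
The second is that adjacent angles add up to $\pi$.
(See \cite{lang-schroeder} for a short account of how the two parts are used.)

Whether the second part follows from the first is an old problem, which may go back to Alexandrov.
It appears in a footnote to \cite[\S4.1.5]{bbi}, and it is posed as an open question for complete geodesic spaces in \cite[Chapter~8]{akp} and \cite[Lecture~1]{klp}.
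We show that the answer is negative even for compact spaces, and even when the isometry group is transitive.

\begin{thmA}[Theorem~\ref{main_theorem}]
\label{main thmA}
The product of countably many circles carries a translation-invariant geodesic metric, inducing the product topology, for which the resulting compact space $X$ has the following properties.
\begin{enumerate}
\item Every hinge in $X$ either is nested or has angle $\pi$. In particular, $X$ satisfies hinge comparison.
\item Every finite metric space, suitably rescaled, embeds in every ball of $X$ with distortion arbitrarily close to $1$. In particular, no nonempty open subset of $X$ has curvature bounded below.
\end{enumerate}
\end{thmA}

(All geodesics are minimizing and have unit speed. A hinge is \emph{nested} if one side is an initial segment of the other.)

A natural way to look for a counterexample is to adjoin new geodesics freely, infinitely many times.
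Foertsch, Lytchak, and Schroeder \cite{fls} used such a construction to find geodesic Ptolemy spaces that are not CAT(0).
This method gives up local compactness, and in the Ptolemy problem the loss cannot be avoided: Xu \cite{xu} has shown that every locally compact geodesic Ptolemy space is CAT(0).
Theorem~\ref{main thmA} says that compactness does not rescue hinge comparison in the same way.
Nor is the topology of $X$ at fault, since the same torus also has invariant metrics with curvature bounded below \cite{berestovskii-plaut}.
The question in \cite{klp} is also asked for spaces homeomorphic to the sphere or the plane; our space is infinite-dimensional, and we prove nothing about that version.

We obtain $X$ as the quotient of a renormed $\ell^\infty$ by a product of cyclic groups.
Its distances are therefore given by vectors of least norm in their cosets, and we begin by showing that certain prescribed coordinates of such a vector are almost as large as its norm (Theorem~\ref{saturation_theorem}).
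It follows that every geodesic of $X$ is the image of a straight segment (Theorem~\ref{geodesic_theorem}).
The same coordinates then show that the length saved by cutting the corner of a hinge is negligible compared with the shorter of the two sides cut off (Theorem~\ref{excess_theorem}), which determines the angle.

\section{Preliminaries}

Let $Z$ be a geodesic space.
For $x,y,z \in Z$ with $y,z \neq x$, we denote by $\cangle_x(y,z)$ the angle corresponding to $x$ in the Euclidean triangle with the same side lengths.
We write $\cangle^\kappa_x(y,z)$ for the analogous angle in the model plane of curvature $\kappa$.

A \emph{hinge} at $x$ is a pair of nonconstant geodesics $\gamma \colon [0,L] \to Z$ and $\eta \colon [0,L'] \to Z$ with $\gamma(0) = \eta(0) = x$.
Its \emph{angle} is
\[\angle(\gamma,\eta) = \lim_{s,t \to 0^+} \cangle_x(\gamma(s),\eta(t)),\]
provided the limit exists.
No relation is imposed between $s$ and $t$.

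\begin{definition}
The space $Z$ satisfies \emph{hinge comparison} if, for every hinge as above, $\angle(\gamma,\eta)$ exists and $\angle(\gamma,\eta) \ge \cangle_x(\gamma(L),\eta(L'))$.
\end{definition}

For lower curvature bounds we use the four-point definition of \cite{bgp}: an open set has \emph{curvature at least $\kappa$} if each of its points has a neighborhood in which
\begin{equation}\label{quadruple}
\cangle^\kappa_p(x,y) + \cangle^\kappa_p(y,z) + \cangle^\kappa_p(z,x) \le 2\pi
\end{equation}
for all distinct $p,x,y,z$.

A hinge with angle $\pi$ satisfies the comparison inequality automatically.
This suggests trying a tree, but trees fail because their geodesics branch.

\begin{example}
Let $Z$ be a tripod with legs of length $1$ and leaves $x,y,z$.
The geodesics from $x$ to $y$ and from $x$ to $z$ share their first half, so the angle between them is $0$.
But $\cangle_x(y,z) = \pi/3$.
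\end{example}

So we need a space in which every corner can be cut, but only with a very small saving.
We construct it now, and keep the following notation for the rest of the paper.

A \emph{position} is a pair of integers $a = (i,l)$ with $1 \le i \le l$.
We call $i$ its \emph{column} and $l$ its \emph{level}.
Positions are ordered first by level and then by column, so each has finitely many predecessors.
Put
\[r_l = 2^{-l} \qquad\text{and}\qquad \eps_l = 1/l.\]
Let $V$ be the space of bounded real functions $v = (v_a)$ on the set of positions, with supremum norm $\norm{\cdot}$, and let
\[\Lambda = \{\lambda \in V : \lambda_{i,l} \in r_l\Z \text{ for all } (i,l)\}, \qquad X = V/\Lambda = \prod_{(i,l)} \R/r_l\Z.\]
The class of $v$ in $X$ is written $[v]$.

By a \emph{rational form} we mean a finite linear combination of coordinates on $V$ with rational coefficients.
Fix a sequence $f_1, f_2, \dotsc$ of rational forms such that
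\begin{itemize}
\item every rational form occurs infinitely often, and
\item $f_i$ involves only coordinates of level less than $i$, and $|f_i(v)| \le i\norm{v}$.
\end{itemize}
Any given form meets the second requirement for all large $i$, so it suffices to list each form infinitely often and insert enough copies of the zero form into the list.

Next choose weights $m_a > 0$, and put $\delta_a = m_a/(l+1)$ for $a = (i,l)$, so that
\begin{equation}\label{weights}
m_a \le \frac{r_l}{100\,l} \qquad\text{and}\qquad \sum_{b > a} m_b \le \frac{\delta_a r_l}{2} \le m_a.
\end{equation}
This can be done recursively, by giving the successor of $a$ a weight of at most $\delta_a r_l/4$.
Define seminorms on $V$ by
\[T_a(v) = |v_a - f_i(v)| \quad\text{for } a = (i,l), \qquad Q(v) = \sum_a \delta_a T_a(v).\]
Observe that $f_i(v)$ depends only on the entries of $v$ at positions before $(i,l)$, and that
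\begin{equation}\label{Qbound}
\delta_a T_a(v) \le m_a\norm{v}, \qquad Q(v) \le \norm{v}/100.
\end{equation}

\begin{definition}
For $v \in V$, let $N(v)$ be the supremum of all the numbers
\begin{align*}
&|v_{i,l}| + \eps_l\,Q(v) && (l \ge i), \\
&|2v_{i,l-1} - v_{i,l}| + (2\eps_{l-1} - \eps_l)\,Q(v) && (l > i).
\end{align*}
For $x,y \in X$, let $d(x,y) = \inf\{N(v) : [v] = x - y\}$.
We call $v \in V$ \emph{shortest} if $N(v) = d(0,[v])$.
\end{definition}

Since $\eps_l \le 2\eps_{l-1} - \eps_l \le 2$, the function $N$ is a norm, and $\norm{v} \le N(v) \le 4\norm{v}$.
By \eqref{Qbound}, $Q$ is continuous along bounded, pointwise convergent sequences.
Hence $N$ is lower semicontinuous along such sequences.

\begin{lemma}\label{basic_lemma}
The function $d$ is a translation-invariant geodesic metric on $X$ of diameter at most $1$, and it induces the product topology.
Every class contains a shortest vector.
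If $N(v) = 1$ and $Lv$ is shortest, then $t \mapsto [tv]$ is a geodesic on $[0,L]$.
\end{lemma}

\begin{proof}
Let $d_\infty(x,y)$ be the supremum of the distances between the coordinates of $x$ and $y$ in the circles $\R/r_l\Z$.
Then $d_\infty \le d \le 4d_\infty \le 1$, so the invariant pseudometric $d$ is a metric.
It induces the product topology because only finitely many of the circles are longer than any given positive number.

A sequence minimizing $N$ in a given class is bounded, so it has a pointwise convergent subsequence.
The limit lies in the same class, and is shortest by lower semicontinuity.
Finally, if $N(v) = 1$ and $Lv$ is shortest, then $t \mapsto [tv]$ is $1$-Lipschitz on $[0,L]$ and its endpoints are at distance $L$.
So it is a geodesic, and by translation any two points are joined by one.
\end{proof}

In particular, every shortest vector $v$ satisfies $\norm{v} \le N(v) \le 1$.

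\section{The Saturation Theorem}

The columns of a vector interact in the definition of $N$ only through $Q$.
We can therefore treat them separately once the values of $N$ and $Q$ are frozen.

\begin{definition}
Let $n > 0$ and $0 \le q \le n/4$, and put $h_l = n - \eps_l q$.
The \emph{gaps} of $v \in V$ at $(i,l)$ are
\[g^+_{i,l} = h_l - v_{i,l} \qquad\text{and}\qquad g^-_{i,l} = h_l + v_{i,l}.\]
We say $v$ is \emph{$(n,q)$-admissible at $(i,l)$} if, for both signs,
\begin{equation}\label{gap_form}
g^\pm_{i,l} \ge 0, \qquad\text{and}\qquad g^\pm_{i,l} \le 2g^\pm_{i,l-1} \ \text{ if } l > i.
\end{equation}
We say $v$ is \emph{$(n,q)$-admissible} if this holds at every position.
\end{definition}

Note that $3n/4 \le h_l \le h_{l+1} \le n$.
Written out, the conditions \eqref{gap_form} are
\begin{equation}\label{norm_form}
|v_{i,l}| + \eps_l q \le n \qquad\text{and}\qquad |2v_{i,l-1} - v_{i,l}| + (2\eps_{l-1} - \eps_l)q \le n.
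\end{equation}
Thus every nonzero $v$ is $(N(v),Q(v))$-admissible.
Conversely, an $(n,q)$-admissible vector $v$ has $\norm{v} \le n$, and if also $Q(v) \le q$ then $N(v) \le n$.

Our first lemma says that a column with a little room at one level can be continued through all later levels.

\begin{lemma}\label{completion_lemma}
Fix $n$ and $q$ as above, and suppose both gaps of $v$ at $(i,l)$ are at least $r_l$.
Then we can change each entry $v_{i,k}$ with $k > l$ by an element of $r_k\Z$ so that the new vector is $(n,q)$-admissible at all these positions $(i,k)$.
\end{lemma}

\begin{proof}
By induction, it is enough to choose the entry at $(i,l+1)$ so that \eqref{gap_form} holds there and both new gaps are at least $r_{l+1}$.
Write $g^\pm$ for the gaps at $(i,l)$, so that $g^+ + g^- = 2h_l$.
The new gaps are $g$ and $2h_{l+1} - g$, where $g$ is prescribed modulo $r_{l+1}$, and we need
\[\max\{r_{l+1},\ 2h_{l+1} - 2g^-\} \le g \le \min\{2g^+,\ 2h_{l+1} - r_{l+1}\}.\]
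The four differences between an upper bound and a lower bound are
\[2g^+ - r_{l+1}, \qquad 2g^- - r_{l+1}, \qquad 2h_{l+1} - 2r_{l+1}, \qquad 4h_l - 2h_{l+1}.\]
Each is at least $r_{l+1}$, because $g^\pm \ge r_l = 2r_{l+1}$ and $r_l \le h_l \le h_{l+1} \le \frac43 h_l$.
So the permitted interval meets every residue class modulo $r_{l+1}$.
\end{proof}

The coefficients $\eps_l$ decay much more slowly than the periods $r_l$.
Because of this, any saving in $Q$, however small, can be converted into a saving in $N$.

\begin{lemma}\label{minimizing_lemma}
Let $v \neq 0$ be shortest, and put $n = N(v)$ and $q = Q(v)$.
Then every $(n,q)$-admissible vector $v'$ with $[v'] = [v]$ satisfies $Q(v') \ge q$.
\end{lemma}

\begin{proof}
Assume instead that $Q(v') = q - 2\theta$ with $\theta > 0$; note $\theta \le n/200$.
Choose $k$ so large that $r_k \le \eps_k\theta/2$ and the weights $m_a$ of all positions of level greater than $k$ have sum at most $\theta$.
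Put
\[n' = n - \eps_k\theta/2 \qquad\text{and}\qquad q' = q - \theta.\]
Then $n' \ge n/2$, \ $0 \le q' \le n'/4$, and $r_k \le n/4$.

Replace $(n,q)$ by $(n',q')$ in the inequalities \eqref{norm_form} for $v'$.
At levels $l \le k$, each left side drops by at least $\eps_k\theta$, while the right side drops by $\eps_k\theta/2$.
So $v'$ is $(n',q')$-admissible at these levels, and all its $(n',q')$-gaps at level $k$ are at least $r_k$.

We now change $v'$ within its class, at levels greater than $k$ only.
In each column $i \le k$, apply Lemma~\ref{completion_lemma} at $(i,k)$, with parameters $(n',q')$.
In each column $i > k$, first make the entry at $(i,i)$ at most $r_i/2$ in absolute value.
Both gaps there are then at least $\frac34 n' - \frac12 r_i \ge r_i$, so we may apply Lemma~\ref{completion_lemma} at $(i,i)$.
The result is an $(n',q')$-admissible vector $v''$ with $[v''] = [v]$.

We have $T_a(v'') = T_a(v')$ at all levels up to $k$, and $\norm{v''} \le 1$.
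So \eqref{Qbound} gives $Q(v'') \le Q(v') + \theta = q'$.
Hence $N(v'') \le n' < n$, which is impossible since $v$ is shortest.
\end{proof}

To make $Q$ small, the entry at $(i,l)$ should be as close to $f_i(v)$ as admissibility allows.
We give this ideal value a name.

\begin{definition}
Let $v \neq 0$ and $a = (i,l)$, and put $n = N(v)$ and $q = Q(v)$.
Let $I_a(v) = [-h_l,h_l]$ if $l = i$, and otherwise let
\begin{equation}\label{interval}
I_a(v) = [-h_l,h_l] \cap [2v_{i,l-1} - H_l,\ 2v_{i,l-1} + H_l],
\end{equation}
where $H_l = n - (2\eps_{l-1} - \eps_l)q$.
The \emph{target} $c_a(v)$ is the point of $I_a(v)$ nearest to $f_i(v)$.
\end{definition}

Thus $I_a(v)$ is the set of values of the entry at $a$ for which \eqref{norm_form} holds, when $n$, $q$, and the other entries are held fixed.
It contains $v_a$.
Also $c_a(\mu v) = \mu\, c_a(v)$ for all real $\mu \neq 0$.

\begin{lemma}\label{target_lemma}
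If $v \neq 0$ is shortest, then $|v_a - c_a(v)| \le 2r_l$ for every position $a = (i,l)$.
\end{lemma}

\begin{proof}
Suppose this fails at $a$.
Replacing $v$ by $-v$ if necessary, we have $c_a(v) > v_a + 2r_l$.
Then $c_a(v)$ is not the left endpoint of $I_a(v)$, so $f_i(v) \ge c_a(v)$.

Keep $n = N(v)$ and $q = Q(v)$ fixed, and add $r_l$ to the entry at $a$.
The new entry lies in $I_a(v)$, at distance at least $r_l$ from both endpoints.
So \eqref{gap_form} still holds at $a$, and both gaps there are at least $r_l$.
Adjusting the rest of column $i$ by Lemma~\ref{completion_lemma}, we get an $(n,q)$-admissible vector $v'$ with $[v'] = [v]$.

Since $v'$ agrees with $v$ before $a$, we have $T_b(v') = T_b(v)$ for $b < a$, and $T_a(v') = T_a(v) - r_l$.
By \eqref{weights} and \eqref{Qbound},
\[Q(v') \le Q(v) - \delta_a r_l + \sum_{b > a} m_b < Q(v).\]
This contradicts Lemma~\ref{minimizing_lemma}.
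\end{proof}

When $f_i(v)$ is large, the whole of column $i$ is pushed against its upper bound.

\begin{theorem}[``The Saturation Theorem'']\label{saturation_theorem}
Let $v \neq 0$ be shortest, and suppose $f_i(v) \ge N(v)$ and $r_i \le N(v)/4$.
Then for all $l \ge i$,
\[0 \le N(v) - \eps_l Q(v) - v_{i,l} \le 2r_l.\]
In particular, $v_{i,l} \to N(v)$ as $l \to \infty$.
\end{theorem}

\begin{proof}
Take $n = N(v)$ and $q = Q(v)$.
The quantity to be estimated is the gap $g^+_{i,l}$, which is nonnegative.
We show by induction on $l$ that $h_l \in I_{i,l}(v)$ and $g^+_{i,l} \le 2r_l$.
The first assertion implies the second: since $f_i(v) \ge n \ge h_l$, it gives $c_{i,l}(v) = h_l$, and Lemma~\ref{target_lemma} applies.

For $l = i$ the first assertion holds by definition.
For $l > i$, an entry equal to $h_l$ would have gaps $0$ and $2h_l$, so by \eqref{gap_form} we only need $h_l \le g^-_{i,l-1}$.
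The inductive hypothesis gives
\[g^-_{i,l-1} = 2h_{l-1} - g^+_{i,l-1} \ge \tfrac32 n - 2r_i \ge n \ge h_l. \qedhere\]
\end{proof}

\section{Ruling out corners}

The forms $f_i$ were chosen so that any two directions are pushed to opposite sides in some column.

\begin{lemma}\label{separation_lemma}
Let $u,w \in V$ be nonzero, and suppose $w$ is not a positive multiple of $u$.
For every $K > 0$ there are arbitrarily large $i$ with $f_i(u) \ge K$ and $f_i(w) \le -K$.
\end{lemma}

\begin{proof}
If $u$ and $w$ are linearly independent, then so are their restrictions to some pair of positions.
If not, they have opposite signs at some position.
In either case some linear combination of at most two coordinates is positive on $u$ and negative on $w$.
Perturb its coefficients to be rational, and multiply by a large integer.
The resulting form equals $f_i$ for infinitely many $i$.
\end{proof}

\begin{lemma}\label{corner_lemma}
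Let $u,u' \in V$ be nonzero, with $N(u) + N(u') = d(0,[u+u'])$.
Then $u'$ is a positive multiple of $u$.
\end{lemma}

\begin{proof}
By the triangle inequality, both $u$ and $u+u'$ are shortest, and $N(u+u') = N(u) + N(u')$.
Suppose $u$ is not a positive multiple of $u+u'$.
Lemma~\ref{separation_lemma} then gives a column $i$ in which Theorem~\ref{saturation_theorem} applies to both $u+u'$ and $-u$.
So as $l \to \infty$,
\[u'_{i,l} = (u+u')_{i,l} + (-u)_{i,l} \longrightarrow 2N(u) + N(u'),\]
contradicting $\norm{u'} \le N(u')$.
Hence $u+u' = \mu u$ for some $\mu > 0$, and comparing norms shows $\mu > 1$.
\end{proof}

\begin{corollary}\label{uniqueness_corollary}
Suppose $N(v) = 1$ and $Lv$ is shortest.
For $0 < s < L$, the vector $sv$ is the only shortest vector in its class.
\end{corollary}

\begin{proof}
By Lemma~\ref{basic_lemma}, $d(0,[sv]) = s$.
If $u$ is any shortest vector in this class, then Lemma~\ref{corner_lemma} applies to $u$ and $(L-s)v$.
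So $u$ is a positive multiple of $v$ of norm $s$.
\end{proof}

We can now list all the geodesics of $X$.

\begin{theorem}\label{geodesic_theorem}
Every nonconstant geodesic $\gamma \colon [0,L] \to X$ has the form $\gamma(t) = \gamma(0) + [tv]$, where $N(v) = 1$ and $tv$ is shortest for all $t \in [0,L]$.
\end{theorem}

\begin{proof}
Translate so that $\gamma(0) = 0$.
Let $0 < t < L$, and fix a shortest vector in the class $\gamma(L) - \gamma(t)$.
By Lemma~\ref{corner_lemma}, every shortest vector in the class $\gamma(t)$ is a positive multiple of it.
So $\gamma(t)$ contains exactly one shortest vector, say $u_t$.

Now let $0 < s < t < L$, and let $u$ be a shortest vector in the class $\gamma(t) - \gamma(s)$.
The vector $u_s + u$ represents $\gamma(t)$ and has norm at most $t$, so it equals $u_t$.
By Lemma~\ref{corner_lemma}, it is a positive multiple of $u_s$.
Thus $v = u_t/t$ does not depend on $t$, and by continuity $\gamma(t) = [tv]$ on all of $[0,L]$.
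Finally, $N(tv) = t = d(0,\gamma(t))$.
\end{proof}

\section{Moving an endpoint}

To compute an angle, we have to estimate $d([sv],[tw])$ with an error that is small compared with $t$, even when $t$ is far smaller than $s$.
So we hold $s$ fixed and let $t \to 0$.

In this section, $v$ and $w$ are distinct vectors with $N(v) = N(w) = 1$, and $L > 0$ is such that $Lv$ and $Lw$ are shortest.
In particular, $L \le 1$.
We put $s = L/16$.
For $0 < t < s$, we write
\[z = sv - tw,\]
and we let $p$ denote any shortest vector in the class of $z$.
Since $d(0,[sv]) = s$, we have
\begin{equation}\label{Np}
N(p) = d([sv],[tw]), \qquad |N(p) - s| \le t.
\end{equation}
We need two facts about $p$: it agrees with $z$ at early positions, and $Q(p)$ is not much smaller than $Q(z)$.

\begin{lemma}\label{agreement_lemma}
For each position $a$, we have $p_a = z_a$ whenever $t$ is small enough.
\end{lemma}

\begin{proof}
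Otherwise there are $t_k \to 0$ and corresponding vectors $z^k$ and $p^k$ with $|p^k_a - z^k_a| \ge r_l$, where $l$ is the level of $a$.
A subsequence of $(p^k)$ converges pointwise to some $u \in V$.
Then $[u] = [sv]$, and $N(u) \le s$ by \eqref{Np} and lower semicontinuity.
But $u_a \neq sv_a$, contrary to Corollary~\ref{uniqueness_corollary}.
\end{proof}

The second fact uses that $sv$ is only a small part of the shortest vector $Lv$.
Its entries are therefore within a small fraction of a period of their targets, and changing one of them by a whole period is expensive.

\begin{lemma}\label{Q_lemma}
We have $Q(p) \ge Q(z) - 2t$.
Consequently,
\[sQ(v) + tQ(w) - Q(p) \le 3t.\]
\end{lemma}

\begin{proof}
The second inequality follows from the first, because $Q(z) \ge sQ(v) - tQ(w)$ and $Q(w) \le 1/100$.

For the first, we may assume $p \neq z$.
Let $a = (i,l)$ be the first position at which they differ.
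Then $T_b(p) = T_b(z)$ for $b < a$, and $f_i(p) = f_i(z)$.
Since $\norm{p}, \norm{z} \le 1$, it follows from \eqref{weights} and \eqref{Qbound} that
\[|Q(p) - Q(z)| \le \sum_{b \ge a} m_b \le 2m_a.\]
This settles the case $m_a \le t$, so assume $t < m_a$.

We compare $p$ with $u = sv$.
Their entries before $a$ differ by at most $t$, and
\[|f_i(p) - f_i(u)| \le l\,m_a, \qquad |N(p) - N(u)| \le m_a, \qquad |Q(p) - Q(u)| \le 3m_a.\]
By \eqref{interval}, corresponding endpoints of $I_a(p)$ and $I_a(u)$ differ by at most $9m_a$.
A target is the median of the two endpoints and the value of $f_i$, so
\[|c_a(p) - c_a(u)| \le 9l\,m_a.\]
Lemma~\ref{target_lemma}, applied to $Lv = 16u$, gives $|u_a - c_a(u)| \le r_l/8$.
Writing $c = c_a(p)$ and using \eqref{weights}, we conclude that
\[|z_a - c| \le t + \tfrac18 r_l + 9l\,m_a \le \tfrac18 r_l + \tfrac1{10} r_l \le \tfrac14 r_l.\]
As $p_a - z_a$ is a nonzero multiple of $r_l$, it follows that $|p_a - c| \ge \frac34 r_l$.

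Now $p_a \in I_a(p)$, so $c$ lies between $p_a$ and $f_i(p) = f_i(z)$.
Therefore
\[T_a(p) = |p_a - c| + |c - f_i(z)| \ge \tfrac12 r_l + |z_a - c| + |c - f_i(z)| \ge \tfrac12 r_l + T_a(z).\]
By \eqref{weights} and \eqref{Qbound} once more,
\[Q(p) - Q(z) \ge \tfrac12 \delta_a r_l - \sum_{b > a} m_b \ge 0. \qedhere\]
\end{proof}

In a column that separates $v$ from $w$, the entries of $z$ tend to $s+t$.
So $p$ can be shorter than $s+t$ only by lowering one of these entries by a period.
Since gaps can at most double from one level to the next, the first such change leaves very little to be gained.

\begin{theorem}\label{excess_theorem}
With $s = L/16$ fixed,
\[d([sv],[tw]) = s + t - o(t) \qquad\text{as } t \to 0^+.\]
\end{theorem}

\begin{proof}
Being distinct unit vectors, $v$ and $w$ are not positive multiples of each other.
By Lemma~\ref{separation_lemma}, there is a column $i$ with $f_i(v) \ge 1$, \ $f_i(w) \le -1$, and $r_i \le L/4$.
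Applying Theorem~\ref{saturation_theorem} to $Lv$ and to $-Lw$, we see that for all $l \ge i$ the numbers
\[\alpha_l = 1 - \eps_l Q(v) - v_{i,l} \qquad\text{and}\qquad \beta_l = 1 - \eps_l Q(w) + w_{i,l}\]
lie in $[0, 2r_l/L]$.
Put
\begin{align*}
e &= s + t - N(p), & \sigma_l &= s\alpha_l + t\beta_l, \\
D &= sQ(v) + tQ(w) - Q(p), & \lambda_l &= p_{i,l} - z_{i,l} \in r_l\Z.
\end{align*}
Then $e \ge 0$ by \eqref{Np}, and $D \le 3t$ by Lemma~\ref{Q_lemma}.
Also $0 \le \sigma_l \le r_l/4$, since $s + t \le L/8$.
The upper gaps of $p$ in column $i$, with respect to $(N(p),Q(p))$, are
\begin{equation}\label{gap_identity}
G_l = N(p) - \eps_l Q(p) - p_{i,l} = -e + \eps_l D + \sigma_l - \lambda_l.
\end{equation}
By \eqref{gap_form}, they satisfy $G_l \ge 0$, and $G_l \le 2G_{l-1}$ for $l > i$.

Fix $k \ge i$.
By Lemma~\ref{agreement_lemma}, for all small enough $t$ we have $\lambda_l = 0$ for $i \le l \le k$.
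We claim that $e \le 6t/k$ for every such $t$.

If $\lambda_l \ge 0$ for all $l$, then $G_l \ge 0$ gives $e \le \eps_l D + \sigma_l$ for all $l$, and so $e = 0$.
Otherwise, let $l$ be the first level with $\lambda_l < 0$.
Then $l > k$, \ $\lambda_l \le -r_l$, and $\lambda_{l-1} \ge 0$.
Substituting \eqref{gap_identity} into $G_l \le 2G_{l-1}$ gives
\[e \le (2\eps_{l-1} - \eps_l)D + 2\sigma_{l-1} - \sigma_l + \lambda_l - 2\lambda_{l-1}.\]
Here $2\sigma_{l-1} \le r_{l-1}/2 = r_l \le -\lambda_l$, and $0 < 2\eps_{l-1} - \eps_l \le 2/k$.
Thus $e \le 6t/k$, as claimed.
Since $k$ was arbitrary, $e = o(t)$.
\end{proof}

\section{Angles and curvature}

It remains to read off the angles of $X$, and to check that it has no curvature bound.

\begin{lemma}\label{angle_lemma}
Every hinge in $X$ that is not nested has angle $\pi$.
\end{lemma}

\begin{proof}
Translate the vertex of the hinge to $0$, and let $L$ be the length of the shorter side.
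By Theorem~\ref{geodesic_theorem}, the sides are $\gamma(s) = [sv]$ and $\eta(t) = [tw]$, where $N(v) = N(w) = 1$ and both $Lv$ and $Lw$ are shortest.
As the hinge is not nested, $v \neq w$.

Let $E(s,t) = s + t - d(\gamma(s),\eta(t))$.
By the triangle inequality, $E$ is nonnegative and nondecreasing in each variable.
Theorem~\ref{excess_theorem} gives $E(L/16,t) = o(t)$, and exchanging $v$ and $w$ gives $E(s,L/16) = o(s)$.
Hence $E(s,t)/\min\{s,t\} \to 0$ as $s,t \to 0^+$.
By the law of cosines,
\[0 \le 1 + \cos\cangle_0(\gamma(s),\eta(t)) = \frac{(s+t)^2 - (s+t-E(s,t))^2}{2st} \le \frac{2E(s,t)}{\min\{s,t\}}.\]
So the comparison angles tend to $\pi$.
\end{proof}

\begin{lemma}\label{embedding_lemma}
Let $F$ be a finite metric space, and let $C > 1$.
For all sufficiently small $\rho > 0$, there is a map $\varphi \colon F \to X$ such that
\[\rho\, d_F(x,y) \le d(\varphi(x),\varphi(y)) \le C\rho\, d_F(x,y) \qquad\text{for all } x,y \in F.\]
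\end{lemma}

\begin{proof}
The distance functions from the points of $F$ embed it isometrically in $\R^m$ with the maximum norm $|\cdot|_\infty$, where $m = \# F$.
Choose $k$ so large that the weights of all positions of level greater than $k$ have sum at most $(C-1)/2$.
For $y \in \R^m$, let $\iota(y) \in V$ have every entry of column $k+j$ equal to $y_j$, for $1 \le j \le m$, and all other entries zero.

The vector $\iota(y)$ vanishes at all levels up to $k$, so $Q(\iota(y)) \le \frac12(C-1)|y|_\infty$ by \eqref{Qbound}.
Since its columns are constant, $N(\iota(y)) \le |y|_\infty + 2Q(\iota(y)) \le C|y|_\infty$.
On the other hand, if $|y|_\infty \le r_{k+m}/2$, then the circles at the positions $(k+j,k+j)$ show that $d(0,[\iota(y)]) \ge |y|_\infty$.
As $\iota$ is linear, the map $\varphi(x) = [\iota(\rho x)]$ works whenever $\rho \operatorname{diam} F \le r_{k+m}/2$.
\end{proof}

Putting these together proves the theorem stated in the introduction.

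\begin{theorem}\label{main_theorem}
The product of countably many circles carries a translation-invariant geodesic metric, inducing the product topology, for which the resulting compact space $X$ has the following properties.
\begin{enumerate}
\item Every hinge in $X$ either is nested or has angle $\pi$. In particular, $X$ satisfies hinge comparison.
\item Every finite metric space, suitably rescaled, embeds in every ball of $X$ with distortion arbitrarily close to $1$. In particular, no nonempty open subset of $X$ has curvature bounded below.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the metric $d$ of Lemma~\ref{basic_lemma}.
For a nested hinge, all comparison angles are $0$, so the angle exists and hinge comparison holds with equality.
Every other hinge has angle $\pi$ by Lemma~\ref{angle_lemma}, and no comparison angle exceeds $\pi$.
This proves (1).

The first statement in (2) is Lemma~\ref{embedding_lemma}, followed by a translation.
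For the second, apply it to the center and the three leaves of a tripod with equal legs.
Given any $\kappa \in \R$ and any ball in $X$, we obtain four points in that ball for which all three angles in \eqref{quadruple} are as close to $\pi$ as we like.
So \eqref{quadruple} fails in every ball, for every $\kappa$.
\end{proof}

\begin{rem}
The proof of (1) does not depend on the model plane.
Thus $X$ satisfies hinge comparison with respect to $\cangle^\kappa$ for every $\kappa \in \R$ at once, wherever that angle is defined.
\end{rem}

\end{document}
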